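# A short proof of the Morishita–Nikkuni formula for Hamiltonian knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morishita and Nikkuni expressed the sum of the second Conway coefficients of the Hamiltonian knots in a spatial complete graph in terms of its 5-cycles and its pairs of disjoint triangles. We prove their formula for all $n\ge 6$ from the skein relation, one count of cycles, and one diagram with three crossings. No earlier theorem on spatial graphs is used.

## 1. Introduction

Let the complete graph $K_n$, with vertex set $V$, be piecewise linearly embedded in $\mathbb R^3$. We identify it with its image. Write $a_2$ for the coefficient of $z^2$ in the Conway polynomial. For $S\subseteq V$, let

- $A_k(S)$ be the sum of $a_2$ over all unoriented $k$-cycles with vertices in $S$;
- $L(S)$ be the sum of $\operatorname{lk}^2$ over all unordered pairs of disjoint triangles with vertices in $S$.

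**Theorem** (Morishita–Nikkuni [5, Theorem 1.3]). *For every $n\ge 6$ and every spatial embedding of $K_n$,*
$$
A_n(V)-(n-5)!\,A_5(V)=\frac{(n-5)!}{2}\left(L(V)-\binom{n-1}{5}\right).
$$

Modulo 2, the cases $n=6$ (after doubling) and $n=7$ give the two theorems of Conway and Gordon [1].

### Previous proofs

The proof in [5] has three parts.

1. **The case $n=6$**, due to Nikkuni [7]. Its proof uses the Simon invariants of the sixteen subgraphs $K_5$ and $K_{3,3}$ of $K_6$, the Motohashi–Taniyama formula [6] relating these invariants to $a_2$, and a normal form for embeddings of $K_6$ up to spatial graph-homology.
2. **An identity between triangle–quadrilateral and triangle–triangle links.** It is deduced from integral formulas for $K_6$ and $K_7$ [7] and for $K_{3,3,1}$ (O'Donnol [10]).
3. **An induction on $n$**, which sums the formula over subdivided copies of $K_{n-1}$ in $K_n$.

Nikkuni [9] later gave a short proof of a companion formula for Hamiltonian two-component links. That result can replace part 2, but it leaves parts 1 and 3. This combination is the simplest earlier proof that I know. I have not consulted the Japanese textbook [8], from which the argument of [9] is adapted.

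### What is new

The theorem is not new, but the proof below replaces all three parts. Its main step is Lemma 2: suitably normalized, the sum of $a_2$ over the $k$-cycles through a fixed vertex has constant second difference in $k$.

Lemma 2 reduces the theorem to the copies of $K_6$ through that vertex. There are $\binom{n-1}{5}$ of them, which explains the constant in the formula. The freedom to choose the vertex then shows that all embeddings of $K_6$ contribute equally, so one example finishes the proof. In particular, the case $n=6$ is proved rather than assumed. There are no Simon invariants, no classification of embeddings, and no induction on $n$.

Several tools are borrowed. Lemma 1 is the Polyak–Viro formula [11], and we include its known derivation from the skein relation (compare [2, §2]). Counting the cycles through prescribed edges, and evaluating an invariant on one embedding, go back to [1]. Cancellation by reversing an edge is familiar from computations with random polygons; see for example [3].

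### Standard facts

We use only the following textbook facts (see for example [4]).

- **(F1)** $a_2$ is an invariant of unoriented knots and vanishes on the unknot. It satisfies $a_2(D_+)-a_2(D_-)=\operatorname{lk}(D_0)$, where the knot diagrams $D_\pm$ differ at one crossing and $D_0$ is the oriented smoothing there.
- **(F2)** $\operatorname{lk}(J,J')$ is the sum of the signs of the crossings where $J$ passes over $J'$. It is also the sum of the signs of those where $J$ passes under $J'$.
- **(F3)** A knot diagram represents the unknot if it has at most two crossings. It also does so if it is *descending*, meaning that from some starting point every crossing is first reached on its upper strand.

For a crossing $c$ of a diagram, let $c^+$ and $c^-$ be its points on the upper and lower strand. When both strands are oriented, let $\varepsilon_c$ be its sign. Reversing one of the strands changes this sign.

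## 2. Two lemmas

**Lemma 1** (Polyak–Viro). *Traverse an oriented knot diagram once, starting from a point that is not a crossing. Then*
$$
a_2=\sum \varepsilon_c\varepsilon_d ,
$$
*where the sum is over the ordered pairs $(c,d)$ of distinct crossings for which the points $c^-,d^+,c^+,d^-$ are met in this order.*

*Proof.* Travel along the knot, and switch each crossing that is first reached on its lower strand as soon as it is reached. The final diagram is descending, so it has $a_2=0$.

By (F1), switching $c$ decreases $a_2$ by $\varepsilon_c\operatorname{lk}(J,J')$. Here $J$ is the loop from $c^-$ to $c^+$ in the current diagram, and $J'$ is the rest. At that moment the part of $J'$ before $c^-$ passes over $J$ wherever they cross. The crossings of $J$ with the part after $c^+$ have not been touched. So by (F2), $\operatorname{lk}(J,J')$ is the sum of $\varepsilon_d$ over the crossings $d$ of the original diagram with $d^+$ between $c^-$ and $c^+$, and with $d^-$ after $c^+$. Summing over $c$ gives the formula. ∎

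Fix a vertex $o\in V$, and let $A_k^o$ be the sum of $a_2$ over the $k$-cycles through $o$. We write $V-o$ for $V\setminus\{o\}$.

**Lemma 2.** *Let $n\ge 7$, and put $b_k=(n-k)!\,A_k^o$ for $5\le k\le n$. Then*
$$
b_{k+1}-2b_k+b_{k-1}=(n-7)!\,L(V-o)\qquad(6\le k\le n-1).
$$

*Proof.* Fix a regular diagram of the spatial graph. Edges may cross themselves and adjacent edges. We expand both sides as sums over pairs of crossings.

A *$k$-tour* is an oriented $k$-cycle through $o$, traversed starting at $o$. Given an ordered pair $(c,d)$ of distinct crossings, call the four points $c^-,d^+,c^+,d^-$ the *marks*. Call a tour *good* if it meets all four marks in this order. Each cycle has two orientations, so Lemma 1 gives
$$
2b_k=\sum_{(c,d)}W_{c,d}(k),\qquad\text{where}\quad
W_{c,d}(k)=(n-k)!\sum_{\text{good }k\text{-tours}}\varepsilon_c\varepsilon_d . \tag{1}
$$
The signs are computed with the orientation of the tour.

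Fix $(c,d)$. Let $F$ be the subgraph formed by the vertex $o$ and the edges that carry marks. It has $m\le4$ edges. Since $k\ge5$, it can lie in a $k$-cycle only if it is a disjoint union of paths. We assume that it is, since otherwise $W_{c,d}=0$. One of these paths contains $o$, and may consist of $o$ alone. Call the others *free*, and let $s$ be their number. Then $F$ has $m+s+1$ vertices.

*Cancellation.* Suppose a free path carries only one mark. Then it is a single edge $xy$. Exchanging $x$ and $y$ in the vertex sequence is an involution on the good $k$-tours. It reverses exactly one of the four marked strands, so it changes the sign of $\varepsilon_c\varepsilon_d$. Hence $W_{c,d}=0$. We may therefore assume that every free path carries at least two marks. In particular, $s\le2$.

*Counting tours.* A tour containing $F$ directs the paths of $F$ and puts the free paths in a linear order. Call these data its *arrangement*. The arrangement determines the order of the marks and both signs.

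To build a $k$-tour with a given arrangement, we join the end of the path through $o$ to its beginning by a list of $k-m-1$ items. These are the $s$ free paths, in the given order, and $k-m-s-1$ of the $n-m-s-1$ vertices outside $F$. Choosing the positions of the free paths and then filling the other positions gives
$$
\binom{k-m-1}{s}\frac{(n-m-s-1)!}{(n-k)!}
$$
tours. Since $k-m-1\ge0$, this count is also correct, namely zero, when $F$ has more than $k$ vertices. Consequently
$$
W_{c,d}(k)=w_{c,d}\,(n-m-s-1)!\binom{k-m-1}{s}\qquad(5\le k\le n), \tag{2}
$$
where $w_{c,d}$ is the sum of $\varepsilon_c\varepsilon_d$ over the arrangements that put the marks in the good order. This number does not depend on $k$.

If $s\le1$, the second difference of (2) in $k$ is zero. If $s=2$, each free path carries two marks, and a tour meets these consecutively. So $w_{c,d}=0$ unless

> $F$ is the disjoint union of the vertex $o$, a path $P$ containing $c^-$ and $d^+$, and a path $Q$ containing $c^+$ and $d^-$.

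Call such a pair $(c,d)$ *split*. A split pair has exactly one good arrangement: first $P$, directed from $c^-$ to $d^+$, and then $Q$, directed from $c^+$ to $d^-$. Reversing either path changes both signs. Thus $w_{c,d}=\varepsilon_c\varepsilon_d$ for *any* choice of directions on $P$ and $Q$. Taking second differences in (1) and (2), with $m=m(c,d)$, we obtain
$$
2(b_{k+1}-2b_k+b_{k-1})=\sum_{(c,d)\text{ split}}w_{c,d}\,(n-m-3)! . \tag{3}
$$

*Counting triangles.* Let $(T,T')$ be an ordered pair of disjoint triangles avoiding $o$, and orient them arbitrarily. Multiplying the two expressions in (F2) gives
$$
\operatorname{lk}(T,T')^2=\sum_{\substack{(c,d):\ c^-,\,d^+\in T\\ \phantom{(c,d):\ }c^+,\,d^-\in T'}}\varepsilon_c\varepsilon_d .
$$
Any one or two edges of a triangle form a path. So every pair $(c,d)$ in this sum is split, and its term is $w_{c,d}$.

Conversely, a split pair occurs in the sum exactly when $P\subset T$ and $Q\subset T'$. To choose such a pair $(T,T')$, we add a third vertex to each of $P,Q$ that is a single edge. This means choosing $4-m$ vertices, in order, from the $n-m-3$ vertices outside $F$. Summing over all $(T,T')$ therefore gives
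$$
2L(V-o)=\sum_{(c,d)\text{ split}}w_{c,d}\,\frac{(n-m-3)!}{(n-7)!}.
$$
Comparing with (3) proves the lemma. ∎

## 3. Proof of the theorem

For a set $S$ of at least six vertices of a spatial complete graph, put
$$
\Phi(S)=\frac{A_{|S|}(S)}{(|S|-5)!}-A_5(S)-\frac12L(S).
$$
We must show that $\Phi(V)=-\frac12\binom{n-1}{5}$.

**Step 1. For every $o\in V$,**
$$
\Phi(V)=\sum_{\substack{S\subseteq V\\ o\in S,\ |S|=6}}\Phi(S). \tag{4}
$$

This is trivial for $n=6$. For $n\ge7$, the sequence in Lemma 2 has constant second difference, so
$$
b_n=b_5+(n-5)(b_6-b_5)+\binom{n-5}{2}(n-7)!\,L(V-o).
$$
Since $b_n=A_n(V)$, dividing by $(n-5)!$ gives
$$
\frac{A_n(V)}{(n-5)!}=A_6^o-(n-6)A_5^o+\frac12L(V-o).
$$
Subtract $A_5(V)+\frac12L(V)$ from both sides, and use $A_5(V)=A_5^o+A_5(V-o)$:
$$
\Phi(V)=A_6^o-(n-5)A_5^o-A_5(V-o)-\frac12\bigl(L(V)-L(V-o)\bigr).
$$
This is the right side of (4). Indeed, among the six-element sets $S$ containing $o$:

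- a 6-cycle or a pair of disjoint triangles lies in exactly one if it contains $o$, and in none otherwise;
- a 5-cycle lies in exactly $n-5$ if it contains $o$, and in exactly one otherwise.

**Step 2. $\Phi$ has the same value on all embeddings of $K_6$.**

Let $U$ be a set of seven vertices in any spatial complete graph. Applying (4) to $U$ gives
$$
\Phi(U-o)=\sum_{v\in U}\Phi(U-v)-\Phi(U)\qquad\text{for every }o\in U.
$$
The right side does not depend on $o$. So two six-element sets that share five vertices have the same value of $\Phi$. Exchanging vertices one at a time, we see that all six-element sets in one spatial complete graph have the same value.

Now take any two embeddings of $K_6$ and translate them apart. Join each vertex of one to each vertex of the other by polygonal arcs in general position. This gives a spatial $K_{12}$ containing both, so their values agree.

**Step 3. This value is $-\frac12$.**

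Let $x_1,x_2,x_3$ be the vertices of an equilateral triangle centered at the origin of the plane, and let $y_i=x_i/2$. Join all pairs of these six points by segments. There are exactly three crossings: for $i<j$, the *diagonals* $x_iy_j$ and $x_jy_i$ of the trapezoid $x_ix_jy_jy_i$ cross. Let $x_iy_j$ pass over $x_jy_i$ when $i<j$.

The only cycle whose diagram has all three crossings is the hexagon of diagonals $x_2y_3x_1y_2x_3y_1$. Starting at $x_2$, it passes over three times and then under three times, so it is descending. By (F3), every cycle is unknotted. Hence $A_5=A_6=0$.

By (F2), two disjoint triangles with nonzero linking number must cross at least twice, so each must contain two diagonals. They are then $x_ix_jy_k$ and $y_iy_jx_k$, with $\{i,j,k\}=\{1,2,3\}$. These two triangles cross exactly twice, and the first is on top at exactly $k-1$ of the two crossings. Their linking number is therefore $0$ for $k=1,3$, and $\pm1$ for $k=2$. Hence $L=1$ and $\Phi=-\frac12$.

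By Steps 2 and 3, each of the $\binom{n-1}{5}$ terms on the right of (4) equals $-\frac12$. Thus $\Phi(V)=-\frac12\binom{n-1}{5}$, and multiplying by $(n-5)!$ gives the theorem. ∎
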